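\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{conj}{Finite Global Attractor Conjecture}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[Exponential decay of polynomial curve systems]{A short proof of exponential decay for polynomial curve systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhang showed that pulling back by a post-critically finite polynomial $f$ simplifies every simple closed curve $C$ at an exponential rate: each component $\eta$ of $f^{-n}(C)$ satisfies
\[
N_{\F}(\eta)\le A\,N_{\F}(C)\,e^{-n\delta}+D,
\]
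where $N_{\F}$ is the minimal intersection number with an admissible family $\F$ of arcs.

We give a short proof of this theorem. We measure a curve by its \emph{depth}, the distance one may have to travel to get from the curve to a fixed equipotential without entering its interior. The depth bounds the complexity. It also decays exponentially, up to an additive constant, because lifting shortens paths. The proof treats hyperbolic and non-hyperbolic polynomials together, and gives $\delta=\log\lambda$, where $\lambda$ is the expansion constant of the orbifold metric.
\end{abstract}

\maketitle

\section{Introduction}

A post-critically finite rational map $f$ acts by pullback on the homotopy classes of simple closed curves in the complement of its post-critical set. The following conjecture of Pilgrim predicts the long-term behavior of this action; see \cite{P2} for a survey.

\begin{conj}
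If $f$ is not a flexible Latt\`es map, then there is a finite set of homotopy classes that contains, for each simple closed curve $C$ and all sufficiently large $n$, the class of every component of $f^{-n}(C)$.
\end{conj}

The conjecture holds when the virtual endomorphism of the mapping class group is contracting \cite{P1,KPS}, and Nekrashevych established this contraction for hyperbolic polynomials \cite{N}. Hlushchanka settled the critically fixed maps \cite{H}. Bartholdi, Dudko and Pilgrim settled the maps with four post-critical points \cite{BDP}; see also \cite{KL,BHI,BHL}. More recent partial results are due to Wu \cite{W} and to Kahn and Park \cite{KP}.

For arbitrary polynomials the conjecture was proved by Belk, Lanier, Margalit and Winarski \cite{BLMW}. They view a curve as the boundary of a neighborhood of a tree, and show that iterated lifts of trees end up near the Hubbard tree. They left open the speed of convergence. Wang and Zhang \cite{WZ} then showed that, for curves, it is exponential. Their proof follows the returns of a curve to periodic arcs crossing the Hubbard tree, derives a thick--thin decomposition for curves that simplify slowly, and counts the removable spirals in the thick part. The purpose of this paper is to prove their theorem by a direct estimate of lengths, which needs none of these steps.

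We recall the setting of \cite{WZ}. Let $f$ be a post-critically finite polynomial with post-critical set $P\subset\C$, and put $X=\C\setminus P$. Homotopies of closed curves are free homotopies in $X$. A \emph{separating arc} is a simple arc in $\C$ that tends to infinity at both ends. It may pass through points of $P$.

\begin{defi}
A finite family $\F$ of separating arcs is \emph{admissible} if distinct arcs meet only in $P$, and no component of the complement of their union contains two points of $P$. The \emph{complexity} $N_{\F}(C)$ of a simple closed curve $C\subset X$ is the least total number of crossings with the arcs of $\F$, among curves homotopic to $C$ and transverse to these arcs.
\end{defi}

\begin{main}[Wang--Zhang]
For each post-critically finite polynomial $f$ of degree $d\ge2$ there is $\delta=\delta(f)>0$ with the following property. Given an admissible family $\F$, there are $A=A(f,\F)>1$ and $D=D(f,\F)>0$ such that
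\[
N_{\F}(\eta)\le A\,N_{\F}(C)\,e^{-n\delta}+D
\]
whenever $C\subset X$ is a simple closed curve, $n\ge1$, and $\eta$ is a component of $f^{-n}(C)$.
\end{main}

Only finitely many classes have complexity at most $D+1$ (see Lemma~\ref{words}). They form a global attractor, which is reached after $O(\log(2+N_{\F}(C)))$ pullbacks. Our proof gives $\delta=\log\lambda$, where $\lambda>1$ is any factor by which $f$ expands the orbifold metric near the Julia set. We do not claim that this rate is optimal, and we do not address Shishikura's question, recorded in \cite{WZ}, on the relation between $\delta$ and the core entropy.

\tableofcontents

\section{The idea of the proof}

Write $\ell$ for Euclidean length. Lifting by $f^n$ divides the length of a path that stays away from $P$ by at least a constant times $\lambda^n$. This does not make a component $\eta$ of $f^{-n}(C)$ short, because $\eta$ may cover $C$ as many as $d^n$ times. So we measure the length of the way out from $\eta$ instead of the way around it.

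Fix a large equipotential $\partial\Omega$. The depth $h(\eta)$ is the distance needed, in the worst case, to go from a point of $\eta$ to $\partial\Omega$ without entering the interior of $\eta$. The theorem follows from two observations.

First, \emph{the depth decays} (Lemma~\ref{decay}). To escape from a point of $C$, it is enough to walk less than once around $C$ and then leave. Since $f$ is a polynomial, a lift of this path stays out of the interior of $\eta$, and an external ray completes it to a path ending on $\partial\Omega$. Only one lift is used, so the degree of $\eta\to C$ plays no role, and $h(\eta)=O(\lambda^{-n}\ell(C)+1)$.

Second, \emph{a shallow curve is homotopic to a short one} (Lemma~\ref{slit}). Slit $\Omega$ along short paths from $\partial\Omega$ to the post-critical points outside $\eta$. A curve that follows the boundary of the slit domain is homotopic to $\eta$ and has length $O(h(\eta)+1)$.

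To finish, we pass between length and complexity (Section~\ref{sec-length}). A short loop can be complicated in $X$, since it can wind many times around one puncture. A simple curve cannot do this, and so post-critical points in the Julia set need no special treatment.

Several ingredients are borrowed. Joining the post-critical points to infinity by arcs, and lifting such arcs, is the idea behind spiders \cite{BFH,HS}. Lemma~\ref{slit} is a metric version, on the outside of the curve, of the description of curves by trees in \cite{BLMW}. The scheme of contraction up to an additive error is the one known in the hyperbolic case \cite{N}; see also \cite{BDP}. Sections~\ref{sec-exp} and~\ref{sec-length} are standard material, and the counting in Lemma~\ref{words} also underlies \cite[Lemma~4.1]{WZ}. We derive both sections from textbook facts, which are stated where they are used.

\section{The orbifold metric}\label{sec-exp}

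The set $P$ is forward invariant and contains the critical values of every iterate of $f$. Hence $f^{-n}(X)\subset X$, and $f^n:f^{-n}(X)\to X$ is a covering. We use the subhyperbolicity of $f$ in the following form; see \cite{DH} or \cite[\S19]{M}. The function $\rho$ is a multiple of the density of the orbifold metric.

\begin{thm}[Douady--Hubbard]\label{sub}
There are an open neighborhood $V\subset\C$ of the Julia set, a continuous function $\rho:V\setminus P\to[1,\infty)$ and a constant $\lambda>1$ such that
\[
\rho(f(z))\,|f'(z)|\ge\lambda\,\rho(z)\qquad\text{whenever } z,\,f(z)\in V\setminus P.
\]
On the Fatou set, orbits converge locally uniformly to super-attracting cycles, which lie in $P\cup\{\infty\}$.
\end{thm}

We fix this $\lambda$, which depends only on $f$. All paths whose length is taken will be piecewise smooth.

\begin{lema}\label{lift}
For each compact set $E\subset X$ there is a constant $K_E$ such that
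\[
\ell(\tilde\alpha)\le K_E\,\lambda^{-n}\,\ell(\alpha)
\]
for every path $\alpha$ in $E$, every $n\ge0$, and every lift $\tilde\alpha$ of $\alpha$ by $f^n$.
\end{lema}

\begin{proof}
The set $\widehat\C\setminus V$ is a compact subset of the Fatou set, so its forward images eventually miss $E$. Thus there is $m$ with $f^{-n}(E)\subset V\setminus P$ for all $n\ge m$. By compactness, there are $M\ge1$ and $b>0$ such that $\rho\le M$ on $f^{-m}(E)$, and $|(f^j)'|\ge b$ on $f^{-j}(E)$ for $0\le j\le m$.

Let $z\in f^{-n}(E)$. If $n\ge m$, the orbit of $z$ stays in $V\setminus P$ up to the point $w=f^{n-m}(z)\in f^{-m}(E)$, and so
\[
|(f^n)'(z)|\ge b\,|(f^{n-m})'(z)|\ge b\,\lambda^{n-m}\rho(z)/\rho(w)\ge b\,\lambda^{n-m}/M.
\]
If $n<m$, the final bound holds by the choice of $b$. Take $K_E=M\lambda^m/b$.
\end{proof}

The filled Julia set $K(f)$ is connected, so the B\"ottcher map is a conformal isomorphism $\Phi:\C\setminus K(f)\to\{|w|>1\}$ with $\Phi(f(z))=\Phi(z)^d$. The \emph{external rays} are the preimages under $\Phi$ of the radial lines. For $R>1$, let
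\[
\Omega_R=K(f)\cup\{|\Phi|<R\}.
\]
This is a Jordan domain with analytic boundary, and it contains $P$.

\begin{lema}\label{rays}
For each $R>1$, the parts of the external rays that lie in $\Omega_R$ have uniformly bounded length.
\end{lema}

\begin{proof}
The ray segments crossing the compact annulus $B=\{R^{1/d}\le|\Phi|\le R\}$ have length at most some constant $s$. The part of a ray in $\Omega_R$ consists of one lift of such a segment by $f^k$ for each $k\ge0$. By Lemma~\ref{lift}, its length is at most $K_B\,s\sum_{k\ge0}\lambda^{-k}$.
\end{proof}

\section{Complexity and length}\label{sec-length}

This section uses no dynamics. We write $a\preceq b$ if $a\le Kb$ for a constant $K$ depending only on $f$ and $\F$.

\begin{lema}\label{words}
For any admissible family $\F$ and any $x_0\in X$, there is a finite set $S\subset\pi_1(X,x_0)$ such that every simple closed curve $C\subset X$ is homotopic to a product of at most $N_{\F}(C)+1$ elements of $S$.
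\end{lema}

\begin{proof}
The arcs of $\F$, together with $\infty$, form a finite connected graph in $\widehat\C$. Its vertices lie in $P\cup\{\infty\}$, and its edges are the components of $L\setminus P$ for $L\in\F$. It cuts the sphere into finitely many topological polygons, each with at most one point of $P$ in its interior. A simple closed curve that forms no bigon with an edge has the fewest crossings with that edge in its homotopy class \cite[\S1.2]{FM}. By removing innermost bigons, we may therefore assume that $C$ is simple and has exactly $N=N_{\F}(C)$ crossings.

If $N=0$, then $C$ encloses at most one point of $P$. There are finitely many such classes, and we put a representative of each in $S$.

If $N>0$, the crossings cut $C$ into $N$ arcs. Fix, independently of $C$, a path in $X$ from $x_0$ to each edge. Close up each arc $a$ of $C$ by following the edges on which it ends and then the fixed paths. This gives an element $[a]\in\pi_1(X,x_0)$, and $C$ is homotopic to the product of these $N$ elements. Since $a$ is simple, it cuts its polygon into two disks, one of which has no point of $P$ in its interior. Pushing $a$ across that disk makes it run alongside the boundary of the polygon, passing each corner at most once. So $[a]$ is determined by the polygon, the initial side, the direction of travel and the number of corners passed. This leaves finitely many possibilities, and we put them all in $S$.
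\end{proof}

\begin{lema}\label{upper}
Every simple closed polygonal curve $\gamma\subset X$ satisfies $N_{\F}(\gamma)\preceq\ell(\gamma)+1$.
\end{lema}

\begin{proof}
Rotate the coordinates so that the points of $P$ have distinct real parts $u_1<\dots<u_k$. Let $\V$ consist of one vertical line in each strip $u_i<\operatorname{Re}z<u_{i+1}$. This family is admissible. Moving the lines within their strips is an isotopy relative to $P$, so it does not change $N_{\V}$. Since
\[
\int_{u_i}^{u_{i+1}}\#\bigl(\gamma\cap\{\operatorname{Re}z=u\}\bigr)\,du\le\ell(\gamma),
\]
we can place the $i$-th line so that it misses the vertices of $\gamma$ and crosses $\gamma$ at most $\ell(\gamma)/(u_{i+1}-u_i)$ times. Hence $N_{\V}(\gamma)\preceq\ell(\gamma)$.

Now apply Lemma~\ref{words} to one fixed choice of $\V$, with $x_0$ off the arcs of $\F$. Represent each element of $S$ by a loop that crosses these arcs finitely many times. Concatenating these loops gives $N_{\F}(\gamma)\preceq N_{\V}(\gamma)+1$.
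\end{proof}

For the converse we need two facts about a hyperbolic surface of finite area; see \cite[\S1.2]{FM} and \cite[\S4.4]{Bu}. A simple closed curve that is neither null-homotopic nor homotopic into a cusp is homotopic to a simple closed geodesic, which is the shortest curve in its class. Each cusp has a neighborhood that meets no simple closed geodesic.

\begin{lema}\label{rep}
There is a compact set $E_0\subset X$ such that every simple closed curve $C\subset X$ is homotopic to a smooth simple closed curve $C'\subset E_0$ with $\ell(C')\preceq N_{\F}(C)+1$.
\end{lema}

\begin{proof}
The curves that enclose at most one point of $P$, or all of $P$, fall into finitely many classes. Represent each of these by a fixed circle. If $C$ is any other curve, then $X$ is hyperbolic, and we let $C'$ be the simple closed geodesic homotopic to $C$. By Lemma~\ref{words}, the hyperbolic length of $C'$ is $\preceq N_{\F}(C)+1$. All these circles and geodesics lie in one compact set $E_0\subset X$, and on a compact subset of $X$ the hyperbolic and Euclidean metrics are comparable.
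\end{proof}

\section{Escape paths}

Fix $R$ so large that $\Omega=\Omega_R$ contains $E_0$. Let $E\supset E_0$ be the compact set obtained from $\overline\Omega$ by removing a small open round disk about each point of $P$. Every point of $E$ can be joined to $\partial\Omega$ by a path in $E$ of length $\preceq1$: follow a straight line, making a detour around each removed disk that it meets.

For a simple closed curve $\gamma$, let $U(\gamma)$ be the bounded component of $\C\setminus\gamma$.

\begin{defi}
Let $\gamma\subset\Omega$ be a simple closed curve. An \emph{escape path} for $\gamma$ is a path that ends on $\partial\Omega$ and avoids $U(\gamma)$. It is allowed to run along $\gamma$. The \emph{depth} of $\gamma$ is
\[
h(\gamma)=\sup_{z\in\gamma}\ \inf\{\ell(\alpha):\alpha\text{ is an escape path for $\gamma$ starting at }z\}.
\]
\end{defi}

\begin{lema}\label{decay}
Let $C\subset E_0$ be a smooth simple closed curve, and let $\eta$ be a component of $f^{-n}(C)$. Then $\eta\subset\Omega$ and
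\[
h(\eta)\preceq\lambda^{-n}\ell(C)+1.
\]
\end{lema}

\begin{proof}
We have $\eta\subset f^{-n}(\Omega)\subset\Omega$. The loop $f^n\circ\eta$ runs in $C$, so it has winding number zero about every point outside $C$. Since $f^n$ has no poles in $\C$, the argument principle shows that the open set $f^n(U(\eta))$ contains no such point. Therefore
\begin{equation}\label{inside}
f^n(U(\eta))\subset U(C).
\end{equation}

Join a point of $C$ to $\partial\Omega$ by a path in $E$ of length $\preceq1$. Let $c$ be the last point of this path on $C$, and let $\beta$ be the part from $c$ onward. Then $\beta$ avoids $U(C)$.

Given $z\in\eta$, let $\alpha$ run along $C$ from $f^n(z)$ to $c$, making less than one full turn, and then along $\beta$. By Lemma~\ref{lift}, the lift of $\alpha$ by $f^n$ starting at $z$ has length $\preceq\lambda^{-n}(\ell(C)+1)$. It ends at a point where $|\Phi|=R^{1/d^n}$. Continue outward from there along an external ray to $\partial\Omega$. The added piece has length $\preceq1$ by Lemma~\ref{rays}, and $f^n$ maps it into $\C\setminus\Omega$. Thus the image of the whole path under $f^n$ avoids $U(C)$. By \eqref{inside}, the path itself avoids $U(\eta)$, so it is an escape path of the required length.
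\end{proof}

\begin{lema}\label{slit}
Every smooth simple closed curve $\eta\subset\Omega\setminus P$ is homotopic to a simple closed polygonal curve $\gamma$ with
\[
\ell(\gamma)\preceq h(\eta)+1.
\]
\end{lema}

\begin{proof}
From each point of $P$ outside $\eta$, go straight to a nearest point of $\eta$, and then follow an escape path of length at most $h(\eta)+1$. This gives at most $|P|$ paths to $\partial\Omega$. They avoid $U(\eta)$, and each has length at most $\operatorname{diam}\Omega+h(\eta)+1$.

Push $\eta$ slightly inward, without crossing $P$, to the boundary of a closed topological disk $\Delta\subset U(\eta)$. The paths are at positive distance from $\Delta$. Replacing them by fine inscribed polygonal paths and erasing loops, we make them simple polygonal arcs that still avoid $\Delta$ and are no longer than before. Now draw these arcs one at a time, stopping each as soon as it meets $\partial\Omega$ or something already drawn. Let $T$ be the resulting forest. It contains every point of $P$ outside $\Delta$.

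Each step either removes nothing from the remaining domain or cuts a slit that meets its boundary at one end only. Hence $W=\Omega\setminus T$ is a simply connected domain, with $\Delta\subset W$ and $W\cap P\subset\Delta$. Walk once around the boundary of $W$, keeping just inside $W$. The walk passes along $\partial\Omega$ once and along each slit twice. It yields a simple closed polygonal curve $\gamma\subset W$ that surrounds $\Delta$ and satisfies
\[
\ell(\gamma)\le\ell(\partial\Omega)+2|P|\bigl(\operatorname{diam}\Omega+h(\eta)+1\bigr)+1.
\]
The open annulus between $\partial\Delta$ and $\gamma$ lies in $W\setminus\Delta$, so it contains no point of $P$. Thus $\gamma$ is homotopic to $\partial\Delta$, and hence to $\eta$.
\end{proof}

\section{Proof of the Main Theorem}

Let $C\subset X$ be a simple closed curve, and let $\eta$ be a component of $f^{-n}(C)$. Take $C'$ as in Lemma~\ref{rep}. A homotopy from $C$ to $C'$ lifts under the covering $f^n$ to a homotopy, in $f^{-n}(X)\subset X$, from $\eta$ to a component $\eta'$ of $f^{-n}(C')$. Let $\gamma$ be the polygonal curve that Lemma~\ref{slit} provides for $\eta'$. Applying Lemmas~\ref{upper}, \ref{slit}, \ref{decay} and~\ref{rep} in turn, we get
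\[
N_{\F}(\eta)=N_{\F}(\gamma)\preceq\ell(\gamma)+1\preceq h(\eta')+1\preceq\lambda^{-n}\ell(C')+1\preceq\lambda^{-n}N_{\F}(C)+1.
\]
The implied constants depend only on $f$ and $\F$, and $\lambda$ depends only on $f$. This is the required inequality, with $\delta=\log\lambda$. \qed

\end{document}
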